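\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{mainproblem}{Main Problem}
\newtheorem*{remark}{Remark}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\pSL}{(P)SL}
\DeclareMathOperator{\AGL}{AGL}
\newcommand{\cZ}{\mathcal{Z}}

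\begin{document}
\title[Two generic conjugates]{Recognizing algebraic groups from two generic conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an infinite simple group of finite Morley rank is algebraic if and only if two generic conjugates of some subgroup are opposite root subgroups in a copy of $\pSL_2$. We deduce that it is algebraic if and only if it has a Bruhat decomposition, meaning only that there are finitely many double cosets $UgB$ for a solvable subgroup $B$ and a unipotent normal subgroup $U$ of $B$. Nothing is assumed about proper sections, $2$-rank or characteristic, and all Lie types are treated at once.

The proof rests on three independent ingredients. They concern automorphisms of the additive group of a field, a functional equation for quadratic polynomials, and $2$-transitive groups with solvable point stabilizers.
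\end{abstract}
\maketitle

\section{Introduction}

Information about a group of finite Morley rank usually comes in generic form. A rank computation shows that something holds for almost all elements or pairs, and it says nothing about the others. In an algebraic group one recovers the special configurations by passing to the Zariski closure, but in finite Morley rank there is no such operation.

Generic multiple transitivity is a case in point. Borovik and Cherlin asked for a proof that a transitive, generically $(r+2)$-transitive group on a set of rank $r$ is $\PGL_{r+1}$ acting on projective space \cite{BoCh08}. For generically sharp actions, Alt\i nel and Wiscons obtain the expected bound on the degree of transitivity, assuming that certain simple sections of a stabilizer are algebraic \cite{AlWi}. Karhum\"aki and Ramsey obtain the full statement, assuming that all infinite simple groups of finite Morley rank are algebraic \cite{KaRa26}. Both hypotheses stand in for a way of recognizing an algebraic group from generic data. This paper provides one.

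\subsection{The problem}
We write $\rk$ for Morley rank, and \emph{definable} includes interpretable; see \cite{BoNe94,ABC08} for background. Simple groups are always infinite. We call a group \emph{algebraic} if it is isomorphic to an algebraic group over an algebraically closed field. The Algebraicity Conjecture of Cherlin and Zilber asserts that every simple group of finite Morley rank is algebraic. While it remains open, any application of the theory to a given group meets the following problem.

\begin{mainproblem}
Find conditions, satisfied by every simple algebraic group, that force a simple group of finite Morley rank to be algebraic with no assumption on its proper sections.
\end{mainproblem}

In characteristic $2$ this is solved by the theorem of Alt\i nel, Borovik and Cherlin that a simple group with an infinite elementary abelian $2$-subgroup is algebraic \cite{ABC08}. Simple groups of Morley rank $3$ are algebraic by work of Cherlin and Fr\'econ \cite{Ch79,Fr18}.

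The general identification theorems are of two kinds. Those of Berkman and Borovik \cite{BeBo04,BeBo26} are inductive: they need a torus of Pr\"ufer rank at least $3$, and they assume that the simple sections of various proper subgroups are algebraic. The others need an exact geometry. Kramer, Tent and Van Maldeghem identify the simple groups with a spherical $BN$-pair of rank at least $3$, or a Moufang one of rank $2$ \cite{KTV99}, and Wiscons treats a wide class of split $BN$-pairs of rank $1$ \cite{Wi14}.

Closest to our work is Timmesfeld's theory of abstract root subgroups \cite{Ti01}. It studies a class of abelian subgroups such that \emph{every} pair commutes, or generates a rank one group, or generates a group of nilpotency class $2$ whose commutator subgroup is again in the class. In an algebraic group the first and third kinds of pair carry the geometry, and these are the pairs that a generic hypothesis does not see.

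\subsection{The theorem}
We show that the generic pair is enough. A \emph{root subgroup} of $\pSL_2(K)$ is a conjugate of the upper unitriangular group. Two distinct root subgroups are called \emph{opposite}, and they generate $\pSL_2(K)$.

\begin{definition*}
Let $G$ be a connected group of finite Morley rank.
\begin{itemize}
\item A definable subgroup $Z$ is a \emph{generic root subgroup} if, for generic $g\in G$, the groups $Z$ and $Z^g$ are opposite root subgroups of a definable subgroup isomorphic to $\SL_2$ or $\PSL_2$ over an algebraically closed field. The field may depend on $g$.
\item $G$ has a \emph{Bruhat decomposition} if it is a finite union of double cosets $UgB$, where $B$ is a definable connected solvable subgroup and $U$ is a definable connected nilpotent normal subgroup of $B$ containing no Pr\"ufer $2$-group.
\end{itemize}
\end{definition*}

The second notion involves no Weyl group, no splitting of $B$, and no rule for multiplying double cosets.

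\begin{maintheorem}
Let $G$ be a simple group of finite Morley rank. The following are equivalent.
\begin{enumerate}
\item $G$ is algebraic.
\item $G$ has a generic root subgroup.
\item $G$ has a Bruhat decomposition.
\end{enumerate}
\end{maintheorem}

The main implication is $(2)\Rightarrow(1)$. Its proof constructs a linear representation of $G$ directly. It uses no Sylow theory, root system or building, and it is the same in every characteristic.

Since condition (2) is generic, it can be checked by computing ranks.

\begin{maincorollary}
A simple group $G$ of finite Morley rank is algebraic provided one of the following holds:
\begin{itemize}
\item $G$ has a definable connected subgroup of rank $1$, two generic conjugates of which generate a nonsolvable group of rank $3$;
\item $G$ has a definable subgroup $L\cong\pSL_2(K)$, with $K$ infinite, whose root subgroups $Z$ satisfy
\[2\rk C_G(Z)+\rk K\ \ge\ \rk G+\rk C_G(L).\]
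\end{itemize}
\end{maincorollary}

Every simple algebraic group, with its usual dimension, satisfies both conditions. The first uses Fr\'econ's theorem and extends it from groups of rank $3$ to groups of any rank.

\subsection{The strategy}
Let $Z$ be a generic root subgroup. Proposition~\ref{prop.Scalars} shows that all the copies of $\pSL_2$ involved are over one field $K$. A generic pair of root elements $y,z$ then has an invariant $c(y,z)\in K^\times$, computed inside $\pSL_2(K)$. Writing $y_s$ for the multiple of $y$ by $s\in K$, we aim to show that
\[\psi(s)=c(x,y_sz)\]
is a quadratic polynomial in $s$ for a generic triple $x,y,z$. In a Lie algebra this is a basic property of the form attached to extremal elements \cite{CSUW01}. Here we have no Lie algebra and know nothing about the group generated by three root subgroups.

What we have is the exchange relation in $\SL_2$ that underlies Timmesfeld's definition of a rank one group: moving $z$ by a multiple of $y$ is the same, up to a scalar, as moving $y$ by a multiple of $z$. Applying it along the three sides of the triangle $x,y,z$ brings us back to $\psi$ and shows that $\psi$ has a fractional linear symmetry. Varying the triangle gives infinitely many symmetries, and Proposition~\ref{prop.Equation} then forces $\psi$ to be quadratic. It follows that the functions $c(\,\cdot\,,y)$ span a finite-dimensional $G$-module.

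For $(3)\Rightarrow(2)$ we take $Z$ in the center of $U$. Proposition~\ref{prop.RankOne} identifies the rank one sections of $G$ and yields one conjugate of $Z$ that is opposite to $Z$. A rank count shows that this conjugate is in general position.

\subsection{Regarding the hypotheses}
The Theorem does not settle the Algebraicity Conjecture. It shows that the conjecture is equivalent to the existence of a generic root subgroup, but it does not produce one. In particular, it does not exclude simple groups without involutions. We also do not know whether, in (3), it is enough that one double coset $UgB$ be generic. Our proof uses finiteness to control the fixed points of tori outside that double coset.

\section{Three key ingredients}

We work in a sufficiently saturated structure of finite Morley rank and name the parameters over which the given objects are defined. The definable hull of a subgroup $T$ is denoted $d(T)$.

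\begin{fact}\label{fact.Fields}
Let $K$ be an infinite field of finite Morley rank.
\begin{enumerate}
\item\label{f.field} $K$ is algebraically closed. It has no proper infinite definable subring and no nontrivial definable group of automorphisms \cite[Ch.~8]{BoNe94}.
\item\label{f.sub} Proper definable connected subgroups of $\PGL_2(K)$ are solvable \cite{Po01}.
\item\label{f.inner} A definable group of automorphisms of $\pSL_2(K)$ consists of inner automorphisms \cite[Ch.~II, \S2]{ABC08}.
\item\label{f.central} A perfect central extension of $\PSL_2(K)$ of finite Morley rank is $\SL_2(K)$ or $\PSL_2(K)$ \cite{AlCh99}.
\end{enumerate}
\end{fact}

\begin{fact}[Zilber; see {\cite[Ch.~9]{BoNe94}}]\label{fact.Zilber}
Let a connected solvable group $B$ act definably and nontrivially on a $B$-minimal abelian group $A$. Then $A$ is the additive group of a definable field, on which $B$ acts by scalars.
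\end{fact}

\subsection{Automorphisms of the additive group}

The following is immediate in characteristic $0$, where definable additive maps are linear.

\begin{proposition}\label{prop.Scalars}
Let $K$ be an infinite field of finite Morley rank, and let $\Gamma$ be a definable group of automorphisms of $K_+$ containing the scalars $K^\times$. Then $\Gamma=K^\times$.
\end{proposition}
\begin{proof}
Set $A=K^\times$. The centralizer of $A$ in $\Gamma$ is $A$, and $N_\Gamma(A)/A$ is a definable group of automorphisms of the field $K$. Thus $N_\Gamma(A)=A$. It therefore suffices to show that $\Gamma^\circ=A$, and we assume $\Gamma$ is connected.

Suppose $\gamma\in\Gamma$ commutes with an element $a\in A$ of infinite order. The scalars commuting with $\gamma$ form an infinite definable subring, so $\gamma\in A$. Hence a generic element of $A$ lies in no other conjugate of $A$. As $N_\Gamma(A)=A$, the conjugates of $A$ cover a generic subset of $\Gamma$. In particular, $1+\delta\in\Gamma$ for generic $\delta\in\Gamma$, the sum being taken in $\End(K_+)$.

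Let $\gamma_1,\dots,\gamma_n\in\Gamma$ and let $\delta$ be generic over them. Then $\delta+\gamma_1=(\delta\gamma_1^{-1}+1)\gamma_1$ lies in $\Gamma$ and is again generic over $\gamma_1,\dots,\gamma_n$. Repeating this gives $\delta+\gamma_1+\dots+\gamma_n\in\Gamma$. Since $-1\in\Gamma$, the ring $R$ generated by $\Gamma$ is $\Gamma-\Gamma$, which is definable.

Thus $R$ is a finite-dimensional left $K$-vector space, hence a left Artinian ring, and $K_+$ is a faithful simple $R$-module. By Wedderburn's theorem, $K_+$ has finite dimension over $F=\End_R(K_+)$. So $F$ is an infinite definable subfield of $K$, and $F=K$. This says that $\Gamma$ centralizes $A$.
\end{proof}

\subsection{A functional equation}

\begin{proposition}\label{prop.Equation}
Let $K$ be an infinite field of finite Morley rank, and let $h$ be a definable function from a generic subset of $K$ to $K^\times$. Assume that
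\[h\Bigl(u+\frac{h(u)}{v-u}\Bigr)=\frac{h(u)\,h(v)}{(v-u)^2}\]
for independent generic $u,v\in K$. Then $h$ agrees generically with a polynomial of degree at most $2$.
\end{proposition}
\begin{proof}
We view $\gamma\in\PGL_2(K)$ as a rational function and write $\gamma'$ for its formal derivative. By the chain rule and the definability of the generic type,
\[\Delta=\{\gamma\in\PGL_2(K): h(\gamma v)=\gamma'(v)h(v)\text{ for $v$ generic over $\gamma$}\}\]
is a definable subgroup.

For generic $u$, set $\sigma_u(v)=u+h(u)/(v-u)$. This map interchanges $u$ and $\infty$, and the hypothesis reads $h(\sigma_uv)=-\sigma_u'(v)h(v)$. So for independent generic $p$ and $u$, the product $\sigma_u\sigma_p$ lies in $\Delta$ and sends $p$ to $u$. Fix a generic $p$. Then its orbit under $\Delta$, and hence under $\Delta^\circ$, is generic.

Let $\gamma,\delta\in\Delta^\circ$ be independent and generic over $p$. Then $\delta p$ is generic over $\gamma\delta^{-1}$, so $h(\gamma p)=(\gamma\delta^{-1})'(\delta p)\,h(\delta p)$. By the chain rule, $h(\gamma p)/\gamma'(p)=h(\delta p)/\delta'(p)$. Thus there is $\kappa\in K^\times$ such that
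\begin{equation}\label{eq.kappa}
h(\gamma p)=\kappa\,\gamma'(p)\quad\text{for all $\gamma\in\Delta^\circ$ generic over $p$.}
\end{equation}
If $\varepsilon\in\Delta^\circ$ fixes $p$, then comparing $\gamma$ with $\gamma\varepsilon$ in \eqref{eq.kappa} gives $\varepsilon'(p)=1$.

In particular, $\Delta^\circ\ne\PGL_2(K)$. By Fact~\ref{fact.Fields}\eqref{f.sub} it is solvable, so it fixes a point of the projective line, which cannot be $p$. A fractional linear map with two fixed points and derivative $1$ at one of them is the identity. Hence $\Delta^\circ$ lies in a conjugate of $\AGL_1(K)$, and its stabilizer of $p$ is trivial.

A nonabelian definable connected subgroup of $\AGL_1(K)$ contains all translations, by Fact~\ref{fact.Fields}\eqref{f.field}, and so has nontrivial point stabilizers. Thus $\Delta^\circ$ is abelian and lies in a torus or a root subgroup of $\PGL_2(K)$. Such a group preserves a regular vector field on the projective line that vanishes only at its fixed points. In other words, there is a polynomial $q$ of degree at most $2$ with $q(p)\ne0$ and $q(\gamma v)=\gamma'(v)q(v)$ for all $\gamma\in\Delta^\circ$. By \eqref{eq.kappa}, $h$ agrees generically with $\kappa q/q(p)$.
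\end{proof}

\subsection{Doubly transitive groups with solvable point stabilizers}

This subsection is needed only for $(3)\Rightarrow(2)$. A \emph{$2$-torus} is a divisible abelian $2$-group.

\begin{proposition}\label{prop.RankOne}
Let $(H,Y)$ be a connected $2$-transitive permutation group of finite Morley rank with no infinite elementary abelian $2$-subgroup. Assume that
\begin{itemize}
\item a maximal $2$-torus $T$ of $H$ has Pr\"ufer rank $1$ and exactly two fixed points $y,y'$;
\item $H_y$ is solvable and has a definable connected nilpotent normal subgroup $V$, without involutions, that is transitive on $Y\setminus\{y\}$.
\end{itemize}
Then $(H,Y)\cong(\PGL_2(K),\mathbb{P}^1(K))$ for a definable field $K$, and $V$ is a root subgroup.
\end{proposition}

When $V$ is regular this is a statement about Moufang sets, for which see \cite{Wi14}. We cannot assume regularity, so we argue directly. We first collect what we need about $2$-elements.

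\begin{fact}\label{fact.Torsion}
Let $H$ be a group of finite Morley rank with no infinite elementary abelian $2$-subgroup.
\begin{enumerate}
\item\label{t.sylow} The Sylow $2$-subgroups of $H$ are conjugate, and each is a finite extension of a maximal $2$-torus \cite[Ch.~10]{BoNe94}. They map onto the Sylow $2$-subgroups of any definable quotient \cite{PoWa00}.
\item\label{t.toral} If $H$ is connected, every $2$-element lies in a $2$-torus, and the definable hull of a generic element contains a maximal $2$-torus \cite{BuCh09}.
\item\label{t.conn} If $H$ is connected, so is the centralizer of any $2$-torus \cite{AlBu08}.
\end{enumerate}
\end{fact}

The next lemma is standard coprime action. The \emph{corank} of a subtorus $S\le T$ is the Pr\"ufer rank of $T/S$.

\begin{lemma}\label{lem.Coprime}
In a group of finite Morley rank, let a $2$-torus $T$ normalize a definable connected nilpotent subgroup $V$ without involutions.
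\begin{enumerate}
\item\label{c.lift} For any subgroup $S\le T$, the group $C_V(S)$ is connected. It meets every $S$-invariant coset of a definable $S$-invariant subgroup $V_0\le V$.
\item\label{c.sum} With $S$ ranging over the subtori of corank $1$,
\[\rk V-\rk C_V(T)=\sum_S\bigl(\rk C_V(S)-\rk C_V(T)\bigr).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Definable subgroups of $V$ are uniquely $2$-divisible. So for a definable involutive automorphism $i$, each element of $V$ is uniquely an element inverted by $i$ times an element of $C_V(i)$. In particular, $C_V(i)$ is connected. If $i$ preserves $vV_0$, let $r\in V_0$ be the square root of $v^{-1}v^i$. Then $i$ inverts $r$ and fixes $vr$. Induction on the order gives \eqref{c.lift} for finite abelian $2$-groups of automorphisms, and the descending chain condition gives it for $S$.

By \eqref{c.lift}, both sides of \eqref{c.sum} are additive along a definable $T$-invariant normal series. So we may assume $V$ is abelian and $d(T)$-minimal, and that $T$ acts nontrivially. By Fact~\ref{fact.Zilber}, $T$ acts through the multiplicative group of a field. Then one subtorus of corank $1$ centralizes $V$, and the others have no nontrivial fixed point.
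\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.RankOne}]
Let $D=H_{y,y'}$ and let $i$ be the involution of $T$. By Fact~\ref{fact.Torsion}, $C_H(T)$ is connected, so it lies in $D$, and its $2$-elements lie in $T$. The finite group $N_H(T)/C_H(T)$ has order at most $2$, since inversion is the only nontrivial automorphism of $T$ of finite order.

\begin{claim}\label{cl.swap}
The involutions that interchange $y$ and $y'$ form one $D$-conjugacy class. It contains a conjugate $w$ of $i$ that inverts $T$.
\end{claim}
\begin{proofclaim}
Since $i$ interchanges some pair, a conjugate $w$ of $i$ interchanges $y$ and $y'$. By Sylow theory in $D\langle w\rangle$, any involution interchanging $y$ and $y'$ has a $D$-conjugate in $N_H(T)\setminus C_H(T)$. We may take $w$ there. Then $T\langle w\rangle$ is a Sylow $2$-subgroup of $N_H(T)=C_H(T)\langle w\rangle$, so every involution of $N_H(T)\setminus C_H(T)$ is $C_H(T)$-conjugate into $Tw$. Finally, $Tw$ is a single $T$-class.
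\end{proofclaim}

\begin{claim}\label{cl.two}
The only fixed points of $i$ are $y$ and $y'$.
\end{claim}
\begin{proofclaim}
Let $Y^i$ be the set of fixed points. By Lemma~\ref{lem.Coprime}, the connected groups $C_V(i)$ and $C_V(i)^w$ are transitive on $Y^i\setminus\{y\}$ and $Y^i\setminus\{y'\}$ respectively. If there is a third fixed point, then $C_H^\circ(i)$ is transitive on $Y^i$. By a Frattini argument it contains an element of $N_H(T)$ sending $y$ to $y'$. It also contains $C_H(T)$, so it contains $w$. By Fact~\ref{fact.Torsion}\eqref{t.toral}, $w$ lies in a $C^\circ_H(i)$-conjugate of $T$. This forces $w=i$, a contradiction.
\end{proofclaim}

\begin{claim}\label{cl.three}
$H$ is $3$-transitive.
\end{claim}
\begin{proofclaim}
By Claim~\ref{cl.two}, $C_V(i)$ fixes $y'$. So any point $p\ne y,y'$ has the form $vy'$ with $v\in V$ inverted by $i$. The involution $vi$ fixes $y$ and interchanges $y'$ and $p$. By $2$-transitivity, for any three distinct points there is an involution fixing the first and interchanging the other two.

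Thus each point outside $\{y,y'\}$ is fixed by a $D$-conjugate of $w$, by Claim~\ref{cl.swap}. But $w$ has exactly two fixed points, and $i\in D$ interchanges them. So $D$ is transitive on $Y\setminus\{y,y'\}$.
\end{proofclaim}

Now $H_y$ is $2$-transitive on $Y\setminus\{y\}$, so its abelian normal subgroup $Z(V)$ is regular, and $V=Z(V)$. The group $D$ acts faithfully and transitively on $V\setminus\{1\}$. This set has degree $1$, so $D^\circ$ is transitive as well. By Fact~\ref{fact.Zilber}, $V=K_+$ and $D^\circ=K^\times$ for a definable field $K$. By Proposition~\ref{prop.Scalars}, $D=K^\times$.

The group $C_D(w)$ acts freely on the two fixed points of $w$, so it is finite. Its connected subgroup $\{\lambda\lambda^w:\lambda\in D\}$ is then trivial, so $w$ inverts $D$. Identify $Y$ with $K\cup\{\infty\}$ so that $y=\infty$, $y'=0$, and $w$ fixes $1$. Then $w(\lambda)=\lambda^{-1}$, and $H=\langle H_y,w\rangle=\PGL_2(K)$.
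\end{proof}
\setcounter{claim}{0}

\section{Proof of the main result}

Throughout, $G$ is a simple group of finite Morley rank. We will use the fact that, in a transitive action of $G$ on an infinite set, only the identity fixes a generic subset pointwise \cite[Lemma~1.6]{BoCh08}.

Most of the work is in the following two propositions.

\begin{proposition}\label{prop.Root}
If $G$ has a generic root subgroup, then $G$ is definably isomorphic to a Zariski closed subgroup of $\GL_n(K)$ for a definable algebraically closed field $K$.
\end{proposition}

\begin{setup}
Let $Z$ be a generic root subgroup. One copy of $\pSL_2(K)$ containing $Z$ identifies $Z$ definably with $K_+$, and its torus induces all the scalars. By Proposition~\ref{prop.Scalars}, $N_G(Z)$ acts on $Z$ as $K^\times$. Conjugation therefore makes every conjugate of $Z$ a one-dimensional $K$-vector space in a well-defined way.

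Let $\Omega$ be the disjoint union of the sets $Z^g\setminus\{1\}$, taken over the conjugates of $Z$. Conjugation is a transitive action of $G$ on $\Omega$, which we write on the left, and it commutes with multiplication by $K^\times$. In particular, $\Omega$ has a unique generic type. For $y\in\Omega$, let $Z_y$ be the conjugate of $Z$ to which $y$ belongs. For $s\in K$, let $y_s$ be the multiple $sy$, regarded as an element of $G$. Thus $y_sy_t=y_{s+t}$, and $y_sz\in\Omega$ is the image of $z\in\Omega$ under $y_s$.

We call $y,z\in\Omega$ \emph{opposite} if $Z_y$ and $Z_z$ are opposite root subgroups of a definable copy of $\pSL_2$. This holds whenever $y$ is generic over $z$.
\end{setup}

\begin{proof}[Proof of Proposition~\ref{prop.Root}]
We first define the invariant of a pair.

\begin{claim}\label{cl.pairing}
There is a $K^\times$-valued function $c$ on opposite pairs, given by a single formula, that is symmetric and $G$-invariant. For all $s\in K^\times$ it satisfies $c(y,sz)=s\,c(y,z)$ and
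\begin{equation}\label{eq.exchange}
y_sz=-s^2c\cdot z_{1/(sc)}\,y,\qquad\text{where } c=c(y,z).
\end{equation}
\end{claim}
\begin{proofclaim}
Let $M=\langle Z_y,Z_z\rangle$. The torus of $M$ induces a transitive group of scalars on $Z_y$, so the field of $M$ is $K$. Identify the root elements $1+e$ of $M$ with the nonzero nilpotent $2\times2$ matrices $e$ over $K$. We may do this compatibly with the scalars on $Z_y$, and hence, by conjugation, on every root subgroup of $M$.

Set $c=\tr(yz)$, which is nonzero. Taking $y=E_{12}$ and $z=cE_{21}$, one computes
\[y_sz=z+s[y,z]-s^2c\,y,\qquad z_ty=y-t[y,z]-t^2c\,z,\]
where the bracket is that of matrices. Putting $t=1/(sc)$ gives \eqref{eq.exchange}.

The case $s=1$ shows that $c$ is the unique scalar for which conjugating $Z_z$ by $y_1$ and conjugating $Z_y$ by $z_{1/c}$ give the same subgroup. So $c$ is definable, $G$-invariant, and independent of the identification. Symmetry and homogeneity are clear from the trace.
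\end{proofclaim}

For independent generic $x,y,z\in\Omega$ and $s\in K$ generic over them, set
\[\psi_{xyz}(s)=c(x,y_sz).\]

\begin{claim}\label{cl.triangle}
Let $a=c(x,y)$, $b=c(y,z)$ and $d=c(z,x)$. Then
\[\psi_{xyz}(s)=-\frac{ab\,s^2}{d}\;\psi_{xyz}\Bigl(-\frac{d}{ab\,s}\Bigr).\]
\end{claim}
\begin{proofclaim}
By \eqref{eq.exchange}, followed by invariance and symmetry,
\[\psi_{xyz}(s)=-s^2b\;c(x,z_{1/(sb)}y)=-s^2b\;c(y,z_{-1/(sb)}x)=-s^2b\;\psi_{yzx}(s_1),\]
where $s_1=-1/(sb)$. As $s_1$ is again generic over $x,y,z$, we can apply this identity twice more:
\begin{align*}
\psi_{yzx}(s_1)&=-s_1^2d\;\psi_{zxy}(s_2), & s_2&=-1/(s_1d)=sb/d,\\
\psi_{zxy}(s_2)&=-s_2^2a\;\psi_{xyz}(s_3), & s_3&=-1/(s_2a)=-d/(abs).
\end{align*}
The product of the three multipliers is $-abs^2/d$.
\end{proofclaim}

\begin{claim}\label{cl.quadratic}
$\psi_{xyz}$ agrees generically with a polynomial of degree at most $2$.
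\end{claim}
\begin{proofclaim}
Write $\psi=\psi_{xyz}$, and let $u,v\in K$ be independent and generic over $x,y,z$. The triple $(x,y,y_uz)$ is again independent and generic. It has the same invariants $a$ and $b$, because $y_u$ fixes $y$. Its third invariant is $\psi(u)$, and its function is $s\mapsto\psi(u+s)$. Claim~\ref{cl.triangle} for this triple, at $s=v-u$, gives
\[\psi(v)=-\frac{ab\,(v-u)^2}{\psi(u)}\;\psi\Bigl(u-\frac{\psi(u)}{ab\,(v-u)}\Bigr).\]
This is the equation of Proposition~\ref{prop.Equation} for $h=-\psi/(ab)$.
\end{proofclaim}

We now pass from one root subgroup to the whole group. Let $m=\rk\Omega$. Take $z,y^1,\dots,y^m\in\Omega$ and $s_1,\dots,s_m\in K$, all generic and independent. Set
\[w_0=z,\qquad w_j=y^j_{s_j}w_{j-1},\qquad A_j=\{z,y^1,\dots,y^j\}.\]

\begin{claim}\label{cl.generic}
$w_m$ is generic in $\Omega$ over $A_m$.
\end{claim}
\begin{proofclaim}
The type of $w_j$ over $A_j$ is a definable image of the generic type of $K^j$, so it is stationary. Let $p_j$ be its global nonforking extension. Then
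\[\rk p_{j+1}\ge\rk(w_{j+1}/A_{j+1},s_{j+1})=\rk p_j.\]
It suffices to show that equality forces $p_j$ to be generic.

If equality holds, then $y^{j+1}_sp_j=p_{j+1}$ for every $s$ generic over $A_{j+1}$. Every scalar is a difference of two such $s$, so $Z_{y^{j+1}}$ lies in the stabilizer $P$ of $p_j$. Now $P$ is definable over $A_j$, and $y^{j+1}$ is generic over $A_j$. Thus $Z$ fixes a generic subset of $G/P$ pointwise, and so $P=G$. Since $G$ is transitive on $\Omega$, the type $p_j$ is generic.
\end{proofclaim}

The germs of definable $K$-valued functions at the generic type of $\Omega$ form a $K$-vector space on which $G$ acts. For $y\in\Omega$, let $f_y$ be the germ of $x\mapsto c(x,y)$. Then $f_y\ne0$, $gf_y=f_{gy}$ and $f_{sy}=sf_y$.

\begin{claim}\label{cl.finite}
The germs $f_y$, for $y\in\Omega$, span a finite-dimensional space $W$. For any small set of parameters, those $f_y$ with $y$ generic over that set already span $W$.
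\end{claim}
\begin{proofclaim}
Let $x$ be generic over all the elements chosen so far, and consider $c(x,w_m)$ as a function of $s_1,\dots,s_m$. For each $j$,
\[c(x,w_m)=c(g^{-1}x,\;y^j_{s_j}w_{j-1}),\qquad\text{where } g=y^m_{s_m}\cdots y^{j+1}_{s_{j+1}}.\]
The triple $(g^{-1}x,y^j,w_{j-1})$ is independent and generic, and it does not involve $s_j$. By Claim~\ref{cl.quadratic}, our function is generically a polynomial of degree at most $2$ in each variable separately.

For each variable, choose three further scalars, all generic and independent over the elements chosen so far. Lagrange interpolation in one variable after another writes $c(x,w_m)$ as a linear combination of the values of our function on the resulting grid of $3^m$ points. The coefficients do not involve $x$. So $f_{w_m}$ lies in the span of $3^m$ germs defined over the set $A$ consisting of $A_m$ and the new scalars. By Claim~\ref{cl.generic}, $w_m$ is generic over $A$. Hence the same span contains $f_y$ for every $y$ generic over $A$.

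Enlarge $A$ so that $W=\operatorname{span}\{f_y: y\text{ generic over }A\}$ has least dimension. Then no further enlargement changes $W$. For $g\in G$, the elements generic over $A\cup\{g\}$ are permuted by $g$, so $gW=W$. By transitivity, $W$ contains every $f_y$.
\end{proofclaim}

The representation $\rho\colon G\to\GL(W)$ is definable, since equality of germs is definable in families. It is nontrivial, since $sy$ is conjugate to $y$ and $f_{sy}=sf_y$. So it is faithful.

Fix a generic $y\in\Omega$, and choose a basis of $W$ consisting of germs $f_z$ with $z$ generic over $y$. We have $\rho(y_s)f_z=f_{y_sz}$. By Claim~\ref{cl.quadratic} and interpolation, $\rho(y_s)=Q(s)$ for generic $s$, where $Q$ is a matrix of polynomials. The polynomial identity $Q(s)=Q(s+t)Q(-t)$ holds generically, hence everywhere. For arbitrary $s$ and $t$ generic over $s$, it gives
\[\rho(y_s)=\rho(y_{s+t})\rho(y_{-t})=Q(s).\]

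So $\rho(Z_y)$ is the image of a homomorphism of algebraic groups $K_+\to\GL(W)$. Thus $\rho(G)$ is generated by closed connected subgroups, namely the conjugates of $\rho(Z_y)$, and is therefore closed \cite[\S7.5]{Hu75}.
\end{proof}
\setcounter{claim}{0}

\begin{remark}
A posteriori, $c$ is the pairing of long root vectors under an invariant form, as in the case of $\SL_n$, where $c(y,z)=\tr(yz)$. Commuting pairs of root subgroups play no part in the proof.
\end{remark}

We turn to Bruhat decompositions.

\begin{proposition}\label{prop.Bruhat}
If $G$ has a Bruhat decomposition and no infinite elementary abelian $2$-subgroup, then $G$ has a generic root subgroup.
\end{proposition}
\begin{proof}
Let $U$ and $B$ be as in the definition, and set $X=G/B$. Then $U$ has finitely many orbits on $X$, and it has no involutions by Fact~\ref{fact.Torsion}\eqref{t.toral}. For $y\in X$, let $U(y)$ be the corresponding conjugate of $U$, a normal subgroup of $G_y$. Let $T$ be a maximal $2$-torus of $B$. For $S\le T$, write $X^S$ for the set of fixed points of $S$.

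\begin{claim}\label{cl.torus}
$T$ is a maximal $2$-torus of $G$, the set $X^T$ is finite, and $N_G(T)$ is transitive on it. For $y\in X^T$ and $S\le T$, each orbit of $C_{U(y)}(S)$ on $X^S$ contains exactly one point of $X^T$.
\end{claim}
\begin{proofclaim}
As $B$ has finitely many orbits, the set $\{(b,y)\in B\times X: by=y\}$ has rank $\rk B$. So a generic element of $B$ has finitely many fixed points. Take $y$ generic in $X$ and $g$ generic in $G_y$ over $y$. Then $\rk(g,y)=\rk G$ and $y$ is algebraic over $g$, so $g$ is generic in $G$. By Fact~\ref{fact.Torsion}\eqref{t.toral}, $T$ is maximal in $G$. A Frattini argument shows that $N_G(T)$ is transitive on $X^T$.

The connected group $B$ preserves each $U$-orbit, so $B=UB_y$ for every $y\in X$. Since $U$ has no involutions, $B_y$ contains a maximal $2$-torus of $B$, by Fact~\ref{fact.Torsion}\eqref{t.sylow}. Hence every $U$-orbit meets $X^T$. The same holds for $U(y)$ whenever $y\in X^T$. By Lemma~\ref{lem.Coprime}\eqref{c.lift}, the fixed points of $S$ in a $U(y)$-orbit then form a single $C_{U(y)}(S)$-orbit.

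Suppose $C_G(T)$ has an infinite orbit $Y$ on $X^T$. For $y\in Y$, the group $C_{U(y)}(T)$ has finitely many orbits on $Y$. So the connected group $C_G(T)$ is generically $2$-transitive on $Y$. Some element, and hence some $2$-element, of $C_G(T)$ then interchanges two points of $Y$. But all $2$-elements of $C_G(T)$ lie in $T$, a contradiction. Thus $C_G(T)$ fixes $X^T$ pointwise, and each $U(y)$-orbit contains just one point of $X^T$.
\end{proofclaim}

For a subtorus $S\le T$ of corank $1$, set $H_S=C_G(S)$. This is a connected group; let $R_S$ be its solvable radical.

\begin{claim}\label{cl.lines}
Either $H_S$ fixes $X^S$ pointwise, or $H_S/R_S\cong\PGL_2(K_S)$ for a field $K_S$. In the second case, $R_S$ fixes $X^S$ pointwise, every $H_S$-orbit on $X^S$ is a projective line, and $C_U(S)$ maps onto a root subgroup.
\end{claim}
\begin{proofclaim}
The finite group $N_{H_S}(T)/C_G(T)$ acts faithfully on $T$ and trivially on $S$. It therefore acts faithfully on $T/S$, as $\operatorname{Hom}(T/S,S)$ is torsion-free. So it has order at most $2$.

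Let $Y$ be an infinite $H_S$-orbit on $X^S$. By Claim~\ref{cl.torus}, $Y$ contains a point $y\in X^T$. The group $N_{H_S}(T)$ is transitive on $Y\cap X^T$, so this set has at most two points. Then $V=C_{U(y)}(S)$ has at most two orbits on $Y$, and these must be $\{y\}$ and $Y\setminus\{y\}$. Proposition~\ref{prop.RankOne} applies to the group induced by $H_S$ on $Y$, which is therefore $\PGL_2(K_S)$. The kernel is solvable, so it is $R_S$.

In this case $H_S$ is nonsolvable and fixes no point of $X$. So the argument applies to every orbit on $X^S$, including that of the point $B$.
\end{proofclaim}

Let $Z$ be a $B$-minimal subgroup of the center of $U$. If $Z$ fixed $X^T$ pointwise, it would fix every $U$-orbit pointwise. So $Z$ moves a point of $X^T$, and in particular $T$ does not centralize $Z$. By Fact~\ref{fact.Zilber}, $T$ acts on $Z$ as an infinite group of scalars. Thus $Z$ is centralized by a subtorus $S_0$ of corank $1$. By Fact~\ref{fact.Fields}\eqref{f.field}, $Z$ has no proper nontrivial definable $T$-invariant subgroup.

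\begin{claim}\label{cl.SL2}
$Z$ is a root subgroup of a definable characteristic subgroup $M$ of $H_{S_0}$ with $M\cong\pSL_2(K_{S_0})$.
\end{claim}
\begin{proofclaim}
Write $H=H_{S_0}$ and $R=R_{S_0}$. As $Z\le H$ moves a point of $X^T$, we are in the second case of Claim~\ref{cl.lines}, and $Z\not\le R$. So $Z\cap R=1$. Since $R\le B$ normalizes $Z$, it centralizes $Z$.

Let $M$ be the normal closure of $Z$ in $H$. Then $M$ centralizes $R$ and $H=MR$. Hence $H$ acts trivially on $M/M'$, and $Z=[Z,T]\le M'$. So $M$ is perfect, and Fact~\ref{fact.Fields}\eqref{f.central} applies. Also $M=C_H(R)'$ is characteristic. The image of $Z$ in $H/R$ is a nontrivial definable $T$-invariant subgroup of a root subgroup, so it is the whole root subgroup.
\end{proofclaim}

The torus $T$ acts on $M$ by inner automorphisms, so it normalizes exactly one other root subgroup $Z^-$. Let $\Lambda$ be the maximal $2$-torus of $N_M(Z)\cap N_M(Z^-)$. It is centralized by $T$, so $\Lambda\le T$ and $T=S_0\Lambda$. Let $m\in M$ interchange $Z$ and $Z^-$. Then $m$ centralizes $S_0$ and inverts $\Lambda$, so $m\in N_G(T)$.

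The conjugacy class $\cZ$ of $Z$ is a quotient of the $G$-set $X$. Let $\cZ_0$ be the image of $X^T$. It is a single $N_G(T)$-orbit, it contains $Z$ and $Z^-$, and it meets every $U$-orbit on $\cZ$. It remains to show that the $U$-orbit of $Z^-$ is generic.

\begin{claim}\label{cl.moves}
For every subtorus $S$ of corank $1$, the orbits of $Z^-$ under $C_U(S)$ and under $H_S$ have the same rank.
\end{claim}
\begin{proofclaim}
We may assume that $H_S$ moves $Z^-$. By Claim~\ref{cl.lines}, the orbit is a projective line on which $V=C_U(S)$ acts as a root subgroup. So we need only show that $V$ moves $Z^-$. Suppose it does not.

Then $V$ normalizes $Z^-$ and centralizes $Z$, so it centralizes $M$ by Fact~\ref{fact.Fields}\eqref{f.inner}. Now $S$ is the largest subtorus of $T$ that centralizes $V$. Hence $\Lambda\le S$, and $m$ normalizes $S$ and $H_S$.

Let $n$ represent the nontrivial element of $N_{H_S}(T)/C_G(T)$. Since $m$ normalizes this group of order $2$, the automorphisms of $T$ induced by $m$ and $n$ commute. So $n$ normalizes $S_0$, which is the largest subtorus centralized by $m$. By Claim~\ref{cl.SL2}, $n$ normalizes $M$. It induces an inner automorphism that centralizes $\Lambda$, so it normalizes $Z^-$. But then $H_S=\langle V,n\rangle R_S$ normalizes $Z^-$, a contradiction.
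\end{proofclaim}

Let $\zeta\in\cZ_0$. The group $C_U(T)$ fixes $\zeta$. Applying Lemma~\ref{lem.Coprime}\eqref{c.sum} to $U$ and to the connected stabilizer of $\zeta$ in $U$, and subtracting, we find
\[\rk(U\cdot\zeta)=\sum_S\rk\bigl(C_U(S)\cdot\zeta\bigr)\le\sum_S\rk(H_S\cdot\zeta).\]
The right-hand side does not depend on $\zeta$, since $N_G(T)$ is transitive on $\cZ_0$. By Claim~\ref{cl.moves}, equality holds for $\zeta=Z^-$. So $U\cdot Z^-$ has maximal rank among the finitely many $U$-orbits on $\cZ$, and it is generic.

As $U$ fixes $Z$, the $G$-orbit of $(Z,Z^-)$ is generic in $\cZ^2$. Thus $Z$ is a generic root subgroup.
\end{proof}
\setcounter{claim}{0}

\begin{proof}[Proof of the Theorem]
Suppose $G$ is algebraic. The usual Bruhat decomposition gives (3). Let $Z$ be the root subgroup of the highest root, which is normal in a Borel subgroup. For $g$ in the big cell, the pair $(Z,Z^g)$ is conjugate to the pair of root subgroups of the highest and lowest roots. This gives (2).

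Proposition~\ref{prop.Root} shows that (2) implies (1). Finally, assume (3). If $G$ has an infinite elementary abelian $2$-subgroup, it is algebraic by \cite{ABC08}. Otherwise Proposition~\ref{prop.Bruhat} gives (2).
\end{proof}

\begin{proof}[Proof of the Corollary]
We begin with the second condition. Let $Z,Z^-$ be opposite root subgroups of $L$, and let $\cZ$ be their conjugacy class in $G$. Since $N_G(Z)$ induces $K^\times$ on $Z$,
\[\rk\cZ=\rk G-\rk C_G(Z)-\rk K.\]
The stabilizer of the pair $(Z,Z^-)$ normalizes $L$, so by Fact~\ref{fact.Fields}\eqref{f.inner} it is the product of $C_G(L)$ and a torus of $L$. The orbit of the pair thus has rank $\rk G-\rk C_G(L)-\rk K$. The hypothesis says that this is at least $2\rk\cZ$. So $Z$ is a generic root subgroup, and the Theorem applies.

Now let $Z$ be a subgroup of rank $1$ as in the first condition, and let $n$ be the rank of its conjugacy class. Take independent generic conjugates $Z_1,Z_2$, and set $M=\langle Z_1,Z_2\rangle$. By \cite{Ch79,Fr18} and Fact~\ref{fact.Fields}\eqref{f.central}, $M\cong\pSL_2(K)$ with $\rk K=1$. The isomorphic groups $Z_1$ and $Z_2$ are both root subgroups or both maximal tori of $M$. In the first case the Theorem applies, and in characteristic $2$ we may quote \cite{ABC08}. So assume they are tori and the characteristic is not $2$. We show that $G=M$.

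Let $\Sigma$ be the union of the conjugates of $Z$. Distinct conjugates have finite intersection, so $\Sigma$ has rank $n+1$ and degree $1$. The product of independent generic elements of $Z_1$ and $Z_2$ is semisimple in $M$, so it lies in $\Sigma$. Hence the generic type of $\Sigma$ is stabilized by its own realizations. Its stabilizer is normal, so it is $G$, and $\rk G=n+1$.

Let $i_1\in Z_1$ and $i_2\in Z_2$ be the involutions. They do not commute, since otherwise $i_2$ would centralize a generic subset of its conjugacy class. So $M\cong\PGL_2(K)$, and $i_2$ does not normalize $Z_1$. The tori $Z_1$ and $Z_2$ have no common fixed point on the projective line, because they generate $M$. It follows that $Z_1$ and $Z_1^{i_2}$ have none either, so these too generate $M$. Thus $Z_2=C_M^\circ(i_2)$ is definable from $Z_1$ and $i_2$. By independence, $Z_2$ is algebraic over $i_2$. Hence the class of $i_2$ has rank $n$, and $\rk C_G(i_2)=1$.

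Finally, $i_1$ and $i_2$ commute with a common involution $k\in M$, which is conjugate to them. So
\[2n=\rk(i_1,i_2)\le\rk k^G+2\rk C_G(k)=n+2.\]
Therefore $\rk G\le3$, and $G=M$.
\end{proof}

\begin{thebibliography}{CSUW01}

\bibitem[ABC08]{ABC08} T.~Alt\i nel, A.~V. Borovik and G.~Cherlin, \emph{Simple groups of finite Morley rank}, Math. Surveys Monogr. 145, Amer. Math. Soc., 2008.

\bibitem[AB08]{AlBu08} T.~Alt\i nel and J.~Burdges, On analogies between algebraic groups and groups of finite Morley rank, \emph{J. Lond. Math. Soc. (2)} 78 (2008), 213--232.

\bibitem[AC99]{AlCh99} T.~Alt\i nel and G.~Cherlin, On central extensions of algebraic groups, \emph{J. Symbolic Logic} 64 (1999), 68--74.

\bibitem[AW24]{AlWi} T.~Alt\i nel and J.~Wiscons, Bounding the degree of generic sharp transitivity, arXiv preprint, 2024.

\bibitem[BB04]{BeBo04} A.~Berkman and A.~V. Borovik, A generic identification theorem for groups of finite Morley rank, \emph{J. Lond. Math. Soc. (2)} 69 (2004), 14--26.

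\bibitem[BB26]{BeBo26} A.~Berkman and A.~V. Borovik, The \c{S}i\c{s} Kebap Theorem: a generic identification theorem for groups of finite Morley rank, arXiv:2608.01161, 2026.

\bibitem[BC08]{BoCh08} A.~Borovik and G.~Cherlin, Permutation groups of finite Morley rank, in \emph{Model theory with applications to algebra and analysis, Vol.~2}, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 59--124.

\bibitem[BN94]{BoNe94} A.~Borovik and A.~Nesin, \emph{Groups of finite Morley rank}, Oxford Logic Guides 26, Oxford Univ. Press, 1994.

\bibitem[BuC09]{BuCh09} J.~Burdges and G.~Cherlin, Semisimple torsion in groups of finite Morley rank, \emph{J. Math. Log.} 9 (2009), 183--200.

\bibitem[Che79]{Ch79} G.~Cherlin, Groups of small Morley rank, \emph{Ann. Math. Logic} 17 (1979), 1--28.

\bibitem[CSUW01]{CSUW01} A.~M. Cohen, A.~Steinbach, R.~Ushirobira and D.~Wales, Lie algebras generated by extremal elements, \emph{J. Algebra} 236 (2001), 122--154.

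\bibitem[Fr\'e18]{Fr18} O.~Fr\'econ, Simple groups of Morley rank 3 are algebraic, \emph{J. Amer. Math. Soc.} 31 (2018), 643--659.

\bibitem[Hum75]{Hu75} J.~E. Humphreys, \emph{Linear algebraic groups}, Grad. Texts in Math. 21, Springer, 1975.

\bibitem[KR26]{KaRa26} U.~Karhum\"aki and N.~Ramsey, The Borovik--Cherlin conjecture holds in ACF, arXiv:2609.02198, 2026.

\bibitem[KTV99]{KTV99} L.~Kramer, K.~Tent and H.~Van Maldeghem, Simple groups of finite Morley rank and Tits buildings, \emph{Israel J. Math.} 109 (1999), 189--224.

\bibitem[Poi01]{Po01} B.~Poizat, Quelques modestes remarques \`a propos d'une cons\'equence inattendue d'un r\'esultat surprenant de Monsieur Frank Olaf Wagner, \emph{J. Symbolic Logic} 66 (2001), 1637--1646.

\bibitem[PW00]{PoWa00} B.~Poizat and F.~O. Wagner, Liftez les Sylows! Une suite \`a ``Sous-groupes p\'eriodiques d'un groupe stable'', \emph{J. Symbolic Logic} 65 (2000), 703--704.

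\bibitem[Tim01]{Ti01} F.~G. Timmesfeld, \emph{Abstract root subgroups and simple groups of Lie-type}, Monogr. Math. 95, Birkh\"auser, 2001.

\bibitem[Wis14]{Wi14} J.~Wiscons, Moufang sets of finite Morley rank of odd type, \emph{J. Algebra} 402 (2014), 479--498.

\end{thebibliography}
\end{document}
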